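\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\as}{\alpha_{\mathsf{start}}}
\newcommand{\at}{\alpha_{\mathsf{end}}}
\newcommand{\Reconf}{\textsc{Maxmin CSP($P$) Reconfiguration}}
\newcommand{\Gap}[1]{\textsc{Gap$_{#1}$ CSP($P$) Reconfiguration}}
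\newcommand{\MaxP}{\textsc{Max CSP($P$)}}
\newcommand{\Barr}{\mathsf{Bar}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\Cls}{\mathsf{Cls}}

\title{Asymptotically Optimal Inapproximability of Reconfiguration\\ for Every Dense Boolean Predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Reconf, each constraint applies a predicate $P\subseteq\zo^k$ to $k$ literals. Two satisfying assignments must be joined by single-variable flips so that the fraction of satisfied constraints stays as large as possible. Hirahara and Ohsaka showed that for E$k$-SAT the approximation threshold is $1-\Theta(1/k)$, far below the threshold $1-2^{-k}$ of the static problem. They asked for which Boolean relations reconfiguration is harder to approximate than optimization.

We determine the threshold on regular instances for \emph{every} predicate that accepts more than $3/4$ of its inputs. It is $1-\Theta(\sigma(P))$, with universal constants, where $\sigma(P)$ is the largest probability that independent noise turns an accepted input into a rejected one. A derandomized random walk achieves $1-\sigma(P)-\eps$, and achieving $1-c\,\sigma(P)$ is $\PSPACE$-hard. This answers the question for predicates that reject a fraction $\mu(P)\le 1/33$ of their inputs: under the Unique Games Conjecture, reconfiguration of regular instances is asymptotically harder exactly when $\sigma(P)/\mu(P)$ is unbounded. For symmetric and for random predicates we obtain the threshold on arbitrary instances as well. The main tool is a theorem about arbitrary subsets of the hypercube: if noise keeps carrying more mass into a set beyond some time scale, then a single flip enters the set at a point that survives noise at that scale.
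\end{abstract}

\section{Introduction}

\textsc{CSP($P$) Reconfiguration} is the reachability problem attached to a Boolean predicate $P\subseteq\zo^k$. Its input is a list of constraints, each applying $P$ to $k$ literals on distinct variables, and two assignments that satisfy all of them. The question is whether single-variable flips lead from one assignment to the other without ever violating a constraint. The predicate $\mathrm{OR}_k$ gives \textsc{E$k$-SAT Reconfiguration}. Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{GKMP09} studied this question for general Boolean relations and proved a dichotomy between $\mathsf P$ and $\PSPACE$-completeness.

Our subject is the approximate version, introduced for SAT by Ito et al.~\cite{IDH11}. Its static counterpart, which asks for one assignment satisfying as many constraints as possible, is \MaxP.

\begin{framed}
\noindent\Reconf\\[2pt]
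\begin{tabular}{ll}
\textbf{Input:} & a list of $P$-constraints and two satisfying assignments $\as,\at$.\\
\textbf{Output:} & a sequence of single-variable flips leading from $\as$ to $\at$.\\
\textbf{Goal:} & make the smallest fraction of satisfied constraints along the way large.
\end{tabular}
\end{framed}

Two numbers attached to $P$ govern these problems. Let $F=\zo^k\setminus P$ be the set of rejected inputs, and let $\nu_p\in\zo^k$ have independent coordinates, each equal to $1$ with probability $p$. Define
\begin{equation}\label{eq:sigma}
\mu(P)=\frac{|F|}{2^k},\qquad
\sigma(P)=\max_{a\in P}\ \max_{0\le p\le 1/2}\ \Pr[a\oplus\nu_p\in F].
\end{equation}
We call $\sigma(P)$ the \emph{worst-case noise sensitivity} of $P$. Taking $p=1/2$ shows that $\sigma(P)\ge\mu(P)$. We call $P$ \emph{dense} if $0<\mu(P)<1/4$.

\begin{example}\label{ex:or}
For $\mathrm{OR}_k$ we have $\mu=2^{-k}$. An input with $j\ge1$ ones becomes $0^k$ with probability $p^j(1-p)^{k-j}$. This is largest for $j=1$ and $p=1/k$, so $\sigma=\frac1k(1-\frac1k)^{k-1}=\frac1{ek}+O(k^{-2})$.
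\end{example}

Tight results for reconfiguration have so far been proved one problem at a time. The Probabilistically Checkable Reconfiguration Proof (PCRP) theorem~\cite{HO24,GKMRW25} and the reductions of Ohsaka~\cite{Ohs23} show that some constant factor is $\PSPACE$-hard for E3-SAT. For E$k$-SAT, Hirahara and Ohsaka~\cite{HO25a} gave a $(1-\frac1{k-1}-\frac1k)$-factor algorithm and showed that the factor $1-\frac1{10k}$ is $\PSPACE$-hard for large $k$. The static threshold is $1-2^{-k}$~\cite{Has01}, so reconfiguration is the harder problem in this case. They left open which Boolean relations behave in this way~\cite[Section~2.2.4]{HO25a}. To our knowledge, no formula for the threshold was known for any general class of predicates.

\subsection{Our Results}

We show that $\sigma(P)$ determines the threshold of every dense predicate. An instance is \emph{regular} if all variables occur equally often. The \emph{threshold} of a problem is the supremum of the approximation factors attainable in polynomial time, and its \emph{loss} is one minus the threshold. Statements about thresholds assume $\mathsf P\ne\PSPACE$. All constants hidden in $O$, $\Omega$, and $\Theta$ are universal; they depend on neither $P$ nor $k$.

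The algorithmic half is simple.

\begin{theorem}[informal; see Theorem~\ref{thm:alg}]\label{thm:i-alg}
For every predicate $P$ and every $\eps>0$, a deterministic polynomial-time algorithm approximates \Reconf{} on regular instances within a factor of $1-\sigma(P)-\eps$.
\end{theorem}

Our main theorem says that this algorithm is optimal up to a constant in the loss.

\begin{theorem}[informal; see Theorem~\ref{thm:hard}]\label{thm:i-hard}
There is a universal constant $c_0>0$ such that, for every dense predicate $P$ and every sufficiently small $\eps>0$, the following two kinds of regular instances are $\PSPACE$-hard to tell apart.
\begin{itemize}
\item \textup{(Completeness)} Some reconfiguration sequence never violates more than an $\eps$-fraction of the constraints.
\item \textup{(Soundness)} Every reconfiguration sequence at some point violates more than a $c_0\sigma(P)$-fraction of the constraints.
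\end{itemize}
Hence the threshold of \Reconf{} on regular instances is $1-\Theta(\sigma(P))$.
\end{theorem}

Nothing besides density is assumed about $P$. The bound $1/4$ cannot be raised: $\mathrm{OR}_2$ has $\mu=1/4$, and all its gap problems lie in $\NP$ (Appendix~\ref{app:2sat}). Both theorems extend at once to a finite set of dense predicates, with $\sigma$ replaced by its maximum over the set.

A random assignment shows that the loss of \MaxP{} is at most $\mu(P)$. Austrin and H{\aa}stad~\cite{AH11} proved that, under the Unique Games Conjecture~\cite{Kho02}, every predicate with $\mu(P)\le1/33$ is approximation resistant, so that its loss equals $\mu(P)$. (A proof of the conjecture has been announced in~\cite{OAI26}.) This gives the following answer to the question of Hirahara and Ohsaka.

\begin{corollary}\label{cor:class}
Assume $\mathsf P\neq\NP$ and the Unique Games Conjecture. For every predicate with $0<\mu(P)\le1/33$,
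\[
\frac{\text{loss of reconfiguration on regular instances}}{\text{loss of }\MaxP}
=\Theta\left(\frac{\sigma(P)}{\mu(P)}\right).
\]
\end{corollary}

In words, reconfiguration is asymptotically harder exactly when a random walk from an accepted input can overshoot its equilibrium rejection probability by an unbounded factor. The lower bound on the ratio needs only $\mathsf P\ne\PSPACE$, and it holds for all dense predicates and for arbitrary instances.

For many predicates we can drop regularity and obtain perfect completeness. Let $\Delta(P)$ be the largest number of rejected neighbors of an accepted input. Call $P$ \emph{thin} if every rejected input has at most $3k/4$ rejected neighbors.

\begin{theorem}[informal; see Theorems~\ref{thm:perfect} and~\ref{thm:local}]\label{thm:i-all}
If a dense predicate $P$ is symmetric or thin, then $\sigma(P)=\Theta(\Delta(P)/k)$, and the threshold on arbitrary instances is $1-\Theta(\sigma(P))$. The hardness holds with perfect completeness.
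\end{theorem}

Table~\ref{tab} lists some consequences, which are derived in Section~\ref{sec:cons}.
\begin{itemize}
\item The exponential separation found for E$k$-SAT is typical. A random predicate with static loss about $2^{-L}$ has reconfiguration loss $\Theta(1/L)$.
\item Every dense predicate has loss $\Omega(1/k)$, so every family with $\mu=o(1/k)$ is asymptotically harder under reconfiguration. The complement of the Hamming code shows that $o(1/k)$ cannot be relaxed to $O(1/k)$.
\item On regular instances, the threshold for E$k$-SAT is $1-\frac1{ek}\pm O(k^{-2})$, which fixes the leading constant.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
predicate & $\mu(P)$ & reconfiguration loss & instances\\
\midrule
any dense $P$ & $\mu(P)$ & $\Theta(\sigma(P))$ & regular\\
$\mathrm{OR}_k$ & $2^{-k}$ & $\frac1{ek}\pm O(k^{-2})$ & regular\\
at least $t$ true literals, $1\le t\le k/10$ & $2^{-\Theta(k)}$ & $\Theta(t/k)$ & arbitrary\\
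random, $4\le L\le k/2$ & $(1+o(1))2^{-L}$ & $\Theta(1/L)$ & arbitrary\\
complement of the Hamming code & $1/(k+1)$ & $\Theta(1/k)$ & arbitrary\\
\bottomrule
\end{tabular}
\caption{Losses of reconfiguration problems. The loss of \MaxP{} is at most $\mu(P)$.}
\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec:over} explains the ideas, Section~\ref{sec:rel} discusses earlier work, and Section~\ref{sec:pre} fixes notation. Theorem~\ref{thm:i-alg} is proved in Section~\ref{sec:alg}, Theorem~\ref{thm:i-hard} in Section~\ref{sec:hard}, and Theorem~\ref{thm:i-all} in Section~\ref{sec:all}. Appendix~\ref{app:2sat} treats $\mathrm{OR}_2$. Statements marked $(*)$ are proved in Appendix~\ref{app:omit}.

\section{Proof Overview}\label{sec:over}

\subsection{Deterministic $(1-\sigma(P)-\eps)$-factor Approximation (Section~\ref{sec:alg})}
As in~\cite{HO25a}, we move from $\as$ to a random assignment and from there to $\at$. At any fixed time, each constraint sees a noisy copy of an accepted input, so it is violated with probability at most $\sigma(P)$. In a large regular instance, the violated fraction is concentrated around its mean at all times.

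\subsection{$\PSPACE$-hardness of $(1-\Omega(\sigma(P)))$-factor Approximation (Section~\ref{sec:hard})}

\subsubsection{First Attempt: Freezing All but Three Coordinates}
Every nonempty set of density below $1/4$ has a \emph{corner}. This is a point of the set, together with three coordinates, such that flipping any nonempty subset of the three leaves the set. If the other coordinates are frozen at a corner of $F$, then $P$ becomes a 3-clause.

To freeze them, we use the non-monotone test of Hirahara and Ohsaka~\cite{HO25a}. The frozen coordinates read a set $V_0$ of new variables that ought to stay $0$. A \emph{barrier test} rejects with noticeable probability when the fraction $\zeta$ of ones in $V_0$ is near a critical value $\zeta_0$. The test may be harmless for larger $\zeta$, but a reconfiguration sequence cannot jump over $\zeta_0$.

One flipped coordinate can destroy a corner, so this approach needs $\zeta_0=O(1/k)$. It gives a gap of order $\Delta(P)/k$, which may be far smaller than $\sigma(P)$. For example, let $F$ consist of the inputs of weight at most $\sqrt k$ whose first $\sqrt k$ bits are not all zero. Then $\Delta(P)/k=O(1/\sqrt k)$. Yet $\sigma(P)=\Omega(1)$, as one sees from $a=0^k$ and $p=1/(2\sqrt k)$.

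\subsubsection{Lifetimes and Robust Clauses}
We therefore need gadgets that still work under enough noise to raise a barrier of height $\Omega(\sigma(P))$. Define the \emph{lifetime} of a point as the first time at which the random walk started there lies in $F$ with probability at most $1/2$. We take a corner of the set of points with lifetime above a suitable $r$. The corner withstands noise for time $r$. The other seven points have short lifetimes, and an amplification lemma shows that they are almost surely outside $F$ at time $8r$.

To exploit this, a literal must control a whole random block of coordinates. A constraint cannot repeat a variable, so each variable is replaced by a \emph{cloud} of copies.

\subsubsection{Keeping the Clouds Boolean}
An adversary can now set every cloud to half zeros and half ones, one cloud at a time, and satisfy almost all clause tests. We need a test that accepts both constant settings of a cloud and rejects mixed ones, even under noise.

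We can build such a test from an accepted point that is \emph{adjacent} to a point of lifetime above $r$. The test flips one coordinate to enter $F$ and a block of coordinates to leave it again. A mixed cloud often performs the first step without completing the second.

The main difficulty is to show that such an edge exists at the right scale. A priori, the long-lived part of $F$ might be reachable only gradually, through many short-lived layers. Our saturation lemma (Lemma~\ref{lem:sat}) rules this out. If $\tau$ is the largest lifetime of a neighbor of $P$, then noise of duration at most $\tau$ already achieves a constant fraction of $\sigma(P)$.

\subsubsection{Perspective and Open Problems}
Our classification has three limits. First, the matching algorithm for irregular instances covers only symmetric and thin predicates. We do not determine how much variables of very high degree can increase the loss for other predicates. Second, Theorem~\ref{thm:i-hard} has completeness $1-\eps$, and its constant $c_0$ is very small. Third, we do not treat predicates with $\mu\ge1/4$ or constraints without negations. Some other parameter is needed for these: a single literal has $\sigma=1/2$, but its reconfiguration problem is trivial.

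\section{Related Work}\label{sec:rel}

\subsection{Approximability of Reconfiguration Problems}
The closest work is~\cite{HO25a}, which treats $\mathrm{OR}_k$. Our barrier test and the reduction in Section~\ref{sec:perfect} generalize its Horn verifier. Hirahara and Ohsaka also showed that the threshold for $k$-Cut is $1-\Theta(1/k)$~\cite{HO25b}. For arbitrary $q$-ary constraints over large alphabets, they proved that the factor $2^{1-q}+\eps$ is $\PSPACE$-hard and gave a matching algorithm for regular instances~\cite{HO26}. That result lets the reduction choose its constraints, whereas our predicate is prescribed. Random intermediate assignments appear in~\cite{HO25a,HO25b}, and clouds of copies appear in~\cite{PY91,Ohs23}.

\subsection{Approximability of \MaxP}
Under the Unique Games Conjecture, Raghavendra~\cite{Rag08} characterized all static thresholds by semidefinite programming. Austrin and Mossel~\cite{AM09} showed that a predicate supporting a balanced pairwise independent distribution is approximation resistant, and the result of~\cite{AH11} rests on this. Our reductions use none of these results.

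\subsection{Noise and Thresholds}
The amplification lemma adapts the argument by which Bollob\'as and Thomason~\cite{BT87} proved that monotone properties have thresholds. The saturation lemma is close in spirit to the theorems of Friedgut and Bourgain~\cite{Fri99} and of Keevash, Lifshitz, Long, and Minzer~\cite{KLLM19}, in which stability is traced to a few influential coordinates. Our lemma produces a single coordinate and an accepted starting point, and its proof is independent of those theorems.

\section{Preliminaries}\label{sec:pre}
We write $\oplus$ for addition modulo $2$ and $e_i$ for the $i$th unit vector. The predicate $P$ is fixed and nonconstant. We abbreviate $\mu(P)$, $\sigma(P)$, and $\Delta(P)$ to $\mu$, $\sigma$, and $\Delta$.

\subsection{Definition of \Reconf}
A \emph{constraint} consists of $k$ distinct variables $v_1,\dots,v_k$ and a vector $b\in\zo^k$. Its \emph{view} of an assignment $\alpha$ is $b\oplus(\alpha(v_1),\dots,\alpha(v_k))$, and it is \emph{satisfied} if the view lies in $P$. An instance is a multiset of constraints together with satisfying assignments $\as$ and $\at$.

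A \emph{reconfiguration sequence} starts at $\as$, ends at $\at$, and changes at most one variable per step. Its \emph{value} is the minimum, over its assignments, of the fraction of satisfied constraints. Let $\opt$ be the largest value of a sequence. \Gap{c,s} is the problem of distinguishing $\opt\ge c$ from $\opt<s$.

\subsection{The Source of Hardness}
The only hardness result used in our reductions is the following.

\begin{theorem}[PCRP theorem~\cite{HO24,GKMRW25} with {\cite[Theorem~3.1]{Ohs23}}]\label{thm:pcrp}
There are constants $\eps'>0$ and $B$ such that \textsc{Gap$_{1,1-\eps'}$ E3-SAT Reconfiguration} is $\PSPACE$-hard on formulas in which every variable occurs in at most $B$ clauses.
\end{theorem}

\begin{corollary}[$*$]\label{cor:pcrp}
There is a constant $\eps_0\in(0,1)$ such that \textsc{Gap$_{1,1-\eps_0}$ E3-SAT Reconfiguration} is $\PSPACE$-hard on regular formulas with three distinct variables per clause.
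\end{corollary}

When reducing from this problem, we may assume that the number of variables exceeds any given constant, since smaller instances can be solved by exhaustive search.

\subsection{The Random Walk}
Let $(X_t)_{t\ge0}$ be the walk on $\zo^k$ in which each coordinate flips at the times of an independent Poisson process of rate $1$. We write $\Pr_x$ when $X_0=x$. Then $X_t$ is distributed as $x\oplus\nu_{p(t)}$, where $p(t)=(1-e^{-2t})/2$. Note that $t/2\le p(t)\le t$ for $t\le1/2$. Define
\[
f_t(x)=\Pr\nolimits_x[X_t\in F],\qquad \sigma(t)=\max_{a\in P}\ \max_{0\le s\le t}f_s(a).
\]
The function $\sigma(t)$ is continuous and nondecreasing. It vanishes only at $t=0$ and tends to $\sigma$ as $t\to\infty$.

If the walk from $a\in P$ is in $F$ at time $s+t$, then either it was in $F$ at time $s$, or it moved from $P$ to $F$ during the remaining time $t$. Hence $\sigma(s+t)\le\sigma(s)+\sigma(t)$, and so
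\begin{equation}\label{eq:sub}
\sigma(mt)\le m\,\sigma(t)\qquad\text{for every positive integer }m.
\end{equation}

\section{Deterministic $(1-\sigma(P)-\eps)$-factor Approximation Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Fix $P$ and $\eps\in(0,1)$. Suppose that an instance has $n$ variables, each occurring in at most a fraction $\gamma=\eps^3/(200k^2)$ of the constraints. Then a sequence with at most $2n$ flips and value at least $1-\sigma-\eps$ can be found in deterministic polynomial time. In particular, regular instances can be approximated within a factor of $1-\sigma-\eps$.
\end{theorem}

\begin{proof}
Let $G$ be a power of two with $3k/\eps\le G\le6k/\eps$. Give each variable an independent uniform target bit and an independent uniform slot in $\{1,\dots,G\}$. Starting from $\as$, process the slots in order, setting the variables of each slot to their targets one at a time. Do the same from $\at$. The first sequence followed by the reverse of the second is a reconfiguration sequence.

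Let $A_j$ and $A'_j$ be the violated fractions after slot $j$ in the two sequences. At that moment, each variable has been flipped independently with probability $j/(2G)\le1/2$. So $A_j$ and $A'_j$ have expectation at most $\sigma$. Let $B_j$ be the fraction of constraints containing a variable of slot $j$. Its expectation is at most $k/G\le\eps/3$.

Each of these $3G$ random variables is an average of one indicator per constraint. Two indicators are independent unless their constraints share a variable, so each variance is at most $k\gamma$. By Chebyshev's inequality, the probability that some variable exceeds its mean by more than $\eps/3$ is at most $3G\cdot9k\gamma/\eps^2<1$. If none does, every assignment met during slot $j$ violates at most a fraction $\max\{A_j,A'_j\}+B_j\le\sigma+\eps$.

The analysis uses only $2k$-wise independence among the variables. We can therefore try every point of a sample space of polynomial size~\cite{ABI86}.

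In a regular instance, each variable occurs in a fraction $k/n$ of the constraints. Either $k/n\le\gamma$, or $n$ is bounded and an optimal sequence can be found by exhaustive search.
\end{proof}

\section{$\PSPACE$-hardness of $(1-\Omega(\sigma(P)))$-factor Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There is a universal constant $c_0>0$ such that, for every dense predicate $P$ and every $\eps\in(0,c_0\sigma)$, \Gap{1-\eps,\,1-c_0\sigma} is $\PSPACE$-hard on regular instances. In particular, approximating \Reconf{} within a factor of $1-c_0\sigma/2$ is $\PSPACE$-hard.
\end{theorem}

\subsection{Outline of the Proof of Theorem~\ref{thm:hard}}

We separate the reduction from a statement about the set $F$ alone.

\begin{definition}
A \emph{template} with $d$ inputs is a pair $(b,\pi)$, where $b\in\zo^k$ and $\pi\colon\{1,\dots,k\}\to\{0,1,\dots,d\}$. Its \emph{cost} at $(\zeta;\theta_1,\dots,\theta_d)\in[0,1]^{d+1}$ is $\Pr[b\oplus y\in F]$. Here the bits $y_i$ are independent, and $y_i=1$ with probability $\zeta$ if $\pi(i)=0$ and with probability $\theta_{\pi(i)}$ otherwise. A \emph{gadget} $\mathsf G$ is a distribution over templates, and $\mathsf G(\zeta;\theta_1,\dots,\theta_d)$ denotes its expected cost.
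\end{definition}

\begin{lemma}\label{lem:main}
There is a universal constant $c_1>0$ with the following property. For every dense $P$, there are $\zeta_0\in(0,1/2)$ and gadgets $\Barr$, $\Bit$, and $\Cls$, with $0$, $1$, and $3$ inputs respectively, such that:
\begin{enumerate}
\item $\Barr(0)=0$ and $\Barr(\zeta_0)\ge c_1\sigma$.
\item $\Bit(0;0)=\Bit(0;1)=0$, and $\Bit(\zeta;\theta)\ge\theta/5$ whenever $\zeta\le\zeta_0$ and $\theta\le1/2$.
\item $\Cls(0;x)=0$ for all $x\in\zo^3\setminus\{000\}$, and $\Cls(\zeta;\theta_1,\theta_2,\theta_3)\ge1/4$ whenever $\zeta\le\zeta_0$ and $\theta_1,\theta_2,\theta_3\le1/100$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Put $c_0=\frac12\min\{c_1/3,\ \eps_0/4500\}$. Replace each gadget by a rational distribution with the same support, changing every cost by less than $c_0\sigma/2$. Costs that were zero remain zero. Let $\varphi$ be a formula from Corollary~\ref{cor:pcrp}, with variables $x_1,\dots,x_n$.

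\paragraph{Construction.}
The new variables form disjoint clouds $V_0,V_1,\dots,V_n$, whose sizes are chosen below. To \emph{apply} a template $(b,\pi)$ to literals $\lambda_1,\dots,\lambda_d$, we form a random constraint as follows.
\begin{itemize}
\item If $\pi(i)=0$, position $i$ reads a random variable of $V_0$.
\item If $\lambda_{\pi(i)}$ is $x_v$ or $\overline{x_v}$, position $i$ reads a random variable of $V_v$, negated in the second case.
\end{itemize}
The $k$ variables are drawn uniformly subject to being distinct, and $b$ is added to the bits that are read. Our instance is the distribution of the constraint produced by the following verifier.

\begin{framed}
\noindent Choose a random clause of $\varphi$, and list its literals in a random order $\lambda_1,\lambda_2,\lambda_3$. Then do one of the following, each with probability $1/3$.
\begin{itemize}
\item \emph{Barrier test:} apply a template drawn from $\Barr$.
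\item \emph{Bit test:} apply a template drawn from $\Bit$ to $\lambda_1$.
\item \emph{Clause test:} apply a template drawn from $\Cls$ to $\lambda_1,\lambda_2,\lambda_3$.
\end{itemize}
\end{framed}

Let $R$ be the expected number of positions with $\pi(i)\ne0$. It is a rational constant in $(0,2k/3]$. Choose a multiple $N$ of its numerator with $2k^2/N<c_0\sigma/2$, and set
\[
|V_1|=\dots=|V_n|=N,\qquad |V_0|=nN(k-R)/R\ge N.
\]
Since $\varphi$ is regular, every new variable is read with probability exactly $R/(nN)$. All probabilities have a common denominator that is polynomial in the size of $\varphi$. So the distribution can be written in polynomial time as a regular multiset of constraints.

An assignment for $\varphi$ is \emph{encoded} by setting $V_0$ to $0$ and all of $V_v$ to the value of $x_v$. The endpoints of the new instance are the encodings of the endpoints for $\varphi$. By the zero costs in Lemma~\ref{lem:main}, they satisfy every constraint.

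\paragraph{Completeness.}
Take a sequence of satisfying assignments for $\varphi$. Imitate each flip of $x_v$ by flipping the variables of $V_v$ one at a time. While this happens, a constraint can be violated only if the verifier's clause contains $x_v$. That has probability $3/n$, which is at most $\eps$ for large $n$.

\paragraph{Soundness.}
For an assignment to the clouds, let $\zeta$ be the fraction of ones in $V_0$. For a literal $\lambda$, let $\theta(\lambda)$ be the fraction of its cloud that makes $\lambda$ true. Drawing the variables independently would produce a repetition with probability at most $k^2/N$. Hence each test rejects with probability within $k^2/N+c_0\sigma/2$ of the corresponding cost in Lemma~\ref{lem:main}.

Consider any reconfiguration sequence, and suppose first that $\zeta$ exceeds $\zeta_0$ somewhere. Just before it first does so, $\zeta_0-1/N\le\zeta\le\zeta_0$. Costs are $k$-Lipschitz in $\zeta$. So this assignment violates at least a fraction
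\[
c_1\sigma/3-k/N-k^2/N-c_0\sigma/2>c_0\sigma.
\]

Suppose instead that $\zeta\le\zeta_0$ throughout. Decode $x_v$ as $1$ exactly when more than half of $V_v$ is $1$. This gives a reconfiguration sequence for $\varphi$, so at some time more than an $\eps_0$-fraction of the clauses are violated. The literals of a violated clause all have $\theta\le1/2$, and there are two cases.
\begin{itemize}
\item If all three have $\theta\le1/100$, the clause test has cost at least $1/4$ on this clause.
\item Otherwise, $\theta(\lambda_1)>1/100$ with probability at least $1/3$. The bit test then has expected cost at least $1/1500$ on this clause.
\end{itemize}
The violated fraction is therefore at least $\eps_0/4500-k^2/N-c_0\sigma/2>c_0\sigma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
Throughout this subsection, $P$ is dense.

\subsubsection{Lifetimes}
The \emph{lifetime} of $x\in\zo^k$ is
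\[
\ell(x)=\min\{t\ge0: f_t(x)\le1/2\}.
\]
It is finite because $f_t(x)\to\mu<1/2$, and it is zero exactly on $P$. By definition, $f_t(x)>1/2$ for all $t<\ell(x)$.

\begin{lemma}[Amplification]\label{lem:amp}
For every point $x$, every positive integer $m$, and all $s\ge mr\ge0$,
\[
f_s(x)\le f_r(x)^m+m\,\sigma(s).
\]
Consequently,
\begin{equation}\label{eq:decay}
\ell(x)\le r\ \text{ and }\ s\ge mr\quad\Longrightarrow\quad f_s(x)\le2^{-m}+m\,\sigma(s).
\end{equation}
\end{lemma}

\begin{proof}
Write $X_s=x\oplus D_1\oplus\dots\oplus D_m\oplus D_0$. Here $D_1,\dots,D_m$ are the increments of the walk over $m$ disjoint intervals of length $r$, and $D_0$ is the remaining increment. These are independent, so all $m$ points $x\oplus D_j$ lie in $F$ with probability $f_r(x)^m$.

Given $D_j$, the point $X_s$ is distributed as the walk from $x\oplus D_j$ at time $s-r$. Hence $\Pr[x\oplus D_j\in P,\ X_s\in F]\le\sigma(s)$ for each $j$. A union bound proves the inequality. For~\eqref{eq:decay}, apply it with $\ell(x)$ in place of $r$.
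\end{proof}

\subsubsection{The Saturation Lemma}
Let $\tau>0$ be the largest lifetime of a point that has a neighbor in $P$.

\begin{lemma}[Saturation]\label{lem:sat}
There is a universal constant $c_2>0$ such that $\sigma(\tau)\ge c_2\sigma$.
\end{lemma}

\begin{proof}
Fix a positive multiple $M$ of $36$, and then $\delta>0$, such that
\begin{equation}\label{eq:const}
2^{-M}+2M^3\,2^{-M/36}\le\tfrac1{16},\qquad (M+4M^4)\,\delta\le\tfrac1{16}.
\end{equation}
We show that
\begin{equation}\label{eq:goal}
\sigma(S)\le\delta\quad\Longrightarrow\quad\sigma(S)\le8M\sigma(\tau).
\end{equation}
By continuity, this gives $\min\{\sigma,\delta\}\le8M\sigma(\tau)$, and the lemma follows with $c_2=\delta/(8M)$.

If $S<2M\tau$, then~\eqref{eq:goal} follows from~\eqref{eq:sub}. So assume $S\ge2M\tau$ and $\sigma(S)\le\delta$. We first show that a lifetime can neither grow much in one flip nor shrink quickly.

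\begin{claim}\label{clm:life}
Let $\tau\le r\le S/M$.
\begin{enumerate}
\item[(a)] If $\ell(x)\le8r$, then every neighbor of $x$ has lifetime at most $36r$.
\item[(b)] If $\ell(x)>8r$ and $0\le t\le4r$, then $\Pr_x[\ell(X_t)>r]\ge1/4$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Couple the walk from $x\oplus e_i$ with the walk from $x$ by setting $Y_t=X_t\oplus e_i$. By~\eqref{eq:decay}, $X_{32r}\in P$ except with probability $\frac1{16}+4\delta$. When this holds, $Y_{32r}$ has a neighbor in $P$, so its lifetime is at most $\tau\le r$. By~\eqref{eq:decay} again, $Y_{36r}$ then lies in $P$ except with probability $\frac1{16}+4\delta$. Thus $f_{36r}(x\oplus e_i)\le\frac18+8\delta\le\frac12$.

(b) We have $8r-t\ge4r$. The Markov property at time $t$ and~\eqref{eq:decay} give
\[
\tfrac12<f_{8r}(x)\le\Pr\nolimits_x[\ell(X_t)>r]+\tfrac1{16}+4\delta.\qedhere
\]
\end{proof}

Put $r_j=M^j\tau$, and let $J\ge1$ be the largest index with $r_J\le S$. Define
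\[
w_j=\max_{a\in P}\ \max_{0\le s\le S}\ \Pr\nolimits_a[\ell(X_s)>r_j].
\]
Points of positive lifetime lie in $F$, so $w_j\le\sigma(S)$.

\begin{claim}\label{clm:rec}
We have $w_j\le w_{j+1}+w_{j-1}/8$ for $1\le j<J$, and $w_J\le w_{J-1}/8$.
\end{claim}

\begin{proof}
Fix $1\le j\le J$, $a\in P$, and $s\le S$. Write $r=r_{j-1}$, so that $\tau\le r\le S/M$. Let $E$ be the event $\ell(X_s)>Mr$ for the walk from $a$. We split $E$ according to the lifetime at time $s_0=\max\{0,\,s-M^3r\}$.

\emph{Case 1: $\ell(X_{s_0})>M^2r$.} This has probability at most $w_{j+1}$. If $j=J$, then $M^3r>S$, so $s_0=0$ and the case cannot occur.

\emph{Case 2: $r<\ell(X_{s_0})\le M^2r$.} This has probability at most $w_{j-1}$. It requires $s_0>0$, so $s-s_0=M^3r$. The event $E$ implies $X_s\in F$. By~\eqref{eq:decay}, its conditional probability is at most $2^{-M}+M\delta$.

\emph{Case 3: $\ell(X_{s_0})\le r$.} Let $\xi$ be the first time $t\ge s_0$ with $\ell(X_t)>8r$. In this case $\xi>s_0$, and $E$ implies $\xi\le s$.

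Divide $(s_0,s]$ into $M^3/4$ intervals of length at most $4r$. Let $I$ be one of them, with right endpoint $t$. The strong Markov property and Claim~\ref{clm:life}(b) give
\[
\tfrac14\Pr[\xi\in I]\le\Pr[\ell(X_t)>r]\le w_{j-1}.
\]
Summing over the intervals, we get $\Pr[s_0<\xi\le s]\le M^3w_{j-1}$.

Now condition on the walk up to a time $\xi\in(s_0,s]$. Just before $\xi$ the lifetime was at most $8r$, so Claim~\ref{clm:life}(a) gives $\ell(X_\xi)\le36r$. If $E$ occurs, then $X_{s+Mr}\in F$ with probability more than $1/2$. The conditional probability of $E$ is therefore at most
\[
2f_{s-\xi+Mr}(X_\xi)\le2\bigl(2^{-M/36}+2M\delta\bigr).
\]
Here we used~\eqref{eq:decay} with $m=M/36$, together with $Mr\le s-\xi+Mr\le2S$ and $\sigma(2S)\le2\delta$.

By~\eqref{eq:const}, Cases 2 and 3 together contribute at most
\[
\bigl(2^{-M}+M\delta+2M^3\,2^{-M/36}+4M^4\delta\bigr)w_{j-1}\le w_{j-1}/8.\qedhere
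\]
\end{proof}

Downward induction on $j$ now gives $w_j\le w_{j-1}/4$ for $1\le j\le J$. Indeed, this holds for $j=J$, and $w_{j+1}\le w_j/4$ implies $\frac34w_j\le\frac18w_{j-1}$. In particular, $w_1\le\sigma(S)/4$.

Finally, let $a\in P$ and $2r_1\le s\le S$. At time $s-2r_1$, the walk from $a$ is in $P$, or has lifetime above $r_1$, or is in $F$ with lifetime at most $r_1$. Using~\eqref{eq:decay} with $m=2$ for the last possibility, we obtain
\[
f_s(a)\le\sigma(2r_1)+w_1+\sigma(S)\bigl(\tfrac14+2\delta\bigr)\le\sigma(2r_1)+\tfrac34\sigma(S).
\]
The same bound is trivial for $s<2r_1$. Hence $\sigma(S)\le4\sigma(2M\tau)\le8M\sigma(\tau)$, which is~\eqref{eq:goal}.
\end{proof}

\subsubsection{The Scale and the Barrier Gadget}
Fix neighbors $a\in P$ and $u=a\oplus e_i$ with $\ell(u)=\tau$. Let $\eta=10^{-5}$, and let $r>0$ be the largest number such that
\begin{equation}\label{eq:r}
r\le\tau/2,\qquad r\le\eta,\qquad\sigma(r)\le\eta.
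\end{equation}
Note that $\ell(u)>r$. We claim that $\sigma(r)\ge c_3\sigma$, where $c_3=\min\{c_2/2,\eta/4\}$. One of the three inequalities in~\eqref{eq:r} is an equality.
\begin{itemize}
\item If $r=\tau/2$, the claim follows from~\eqref{eq:sub} and Lemma~\ref{lem:sat}.
\item If $r=\eta$, note that $\Pr_a[X_r=y]\ge p(r)\Pr_u[X_r=y]$ for every $y$. Hence $\sigma(r)\ge f_r(a)\ge p(r)f_r(u)\ge\eta/4$.
\item If $\sigma(r)=\eta$, the claim holds because $\sigma\le1$.
\end{itemize}

Choose $a_0\in P$ and $t_0\le r/2000$ with $f_{t_0}(a_0)=\sigma(r/2000)$, and put
\begin{equation}\label{eq:zeta}
\zeta_0=p(t_0)\le r/2000.
\end{equation}
Let $\Barr$ be the single template $(a_0,\pi)$ with $\pi\equiv0$. Then $\Barr(0)=0$, and~\eqref{eq:sub} gives $\Barr(\zeta_0)\ge\sigma(r)/2000$. This proves item~1 of Lemma~\ref{lem:main} with $c_1=c_3/2000$.

\subsubsection{The Bit Gadget}
We keep $a$, $u$, and $i$ from above. For $s\le r/100$, Lemma~\ref{lem:amp} gives
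\[
f_s(u)^{100}\ge f_r(u)-100\eta>1/e,
\]
so $f_s(u)\ge0.99$.

Let $D_q$ be $\nu_q$ with its $i$th coordinate reset to $0$, and put $\chi(q)=\Pr[u\oplus D_q\in P]$. For $q\le p(r/100)$, the preceding bound gives $\chi(q)\le0.01/(1-q)\le0.02$. On the other hand, $\chi(1/2)\ge1-2\mu>1/2$. Let $\rho$ be the least $q$ with $\chi(q)=1/10$. Then $r/200\le\rho<1/2$, and~\eqref{eq:zeta} gives $\zeta_0\le\rho/10$.

The gadget $\Bit$ draws $D=D_\rho$ conditioned on the event $G=\{u\oplus D\in P\}$, which has probability $1/10$. It outputs $(a,\pi)$, where $\pi$ equals $1$ on $i$ and on the support of $D$, and equals $0$ elsewhere. At $(0;0)$ the resulting point is $a\in P$, and at $(0;1)$ it is $u\oplus D\in P$. Both costs are therefore zero.

Now let $\zeta\le\zeta_0$ and $0<\theta\le1/2$. Coordinate $i$ is flipped with probability $\theta$, independently of everything else. In that case the point is $u\oplus Y$, where $Y_i=0$ and, given $D$, the other bits $Y_j$ are independent. They equal $1$ with probability $\theta$ if $D_j=1$ and with probability $\zeta$ if $D_j=0$. It suffices to prove
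\begin{equation}\label{eq:bit}
\Pr[u\oplus Y\in P\mid G]\le4/5.
\end{equation}

Given $D$, generate a second copy $Y'$ of $Y$, independently across coordinates. If $D_j=0$, let $Y_j$ and $Y'_j$ be independent. If $D_j=1$, couple them so that they are never both $1$, which is possible because $\theta\le1/2$.

Without the conditioning on $G$, the pairs $(Y_j,Y'_j)$ for $j\ne i$ are independent and identically distributed. Each bit has mean
\[
q=\rho\theta+(1-\rho)\zeta\le0.6\rho\le0.3.
\]
Both bits equal $1$ with probability $(1-\rho)\zeta^2\le q\zeta$. Their correlation coefficient $\kappa$ therefore satisfies $|\kappa|\le\max\{q,\zeta\}/(1-q)\le1/2$.

Let $g(y)$ be the indicator of $u\oplus y\in P$. Since $q\le\rho$, we have $\mathbb E\,g(Y)=\chi(q)\le1/10$. Expanding $g$ in the $q$-biased Fourier basis~\cite[Chapter~8]{OD14} gives
\[
\operatorname{Cov}\bigl(g(Y),g(Y')\bigr)=\sum_{T\ne\emptyset}\kappa^{|T|}\,\widehat g(T)^2\le\tfrac12\operatorname{Var}g(Y)\le\tfrac1{20}.
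\]
Thus $\Pr[g(Y)=g(Y')=1]\le\frac1{100}+\frac1{20}=0.06$. Since $Y$ and $Y'$ have the same distribution given $G$,
\[
2\Pr[g(Y)=1\mid G]-1\le\Pr[g(Y)=g(Y')=1\mid G]\le0.06/0.1=0.6.
\]
This proves~\eqref{eq:bit}, and hence item~2 of Lemma~\ref{lem:main}.

\subsubsection{The Clause Gadget}

\begin{fact}\label{fact:corner}
Let $W\subseteq\zo^k$ have density in $(0,1/4)$. Then there are $z\in W$ and distinct coordinates $i_1,i_2,i_3$ such that $z_T:=z\oplus\bigoplus_{j\in T}e_{i_j}$ lies outside $W$ for every nonempty $T\subseteq\{1,2,3\}$.
\end{fact}

\begin{proof}
Take a subcube $Q$ of least dimension in which $W$ has density in $(0,1/4)$. Splitting $Q$ along any free coordinate gives a half in which the density is below $1/4$. By minimality, that half misses $W$. So $W\cap Q$ is a single point $z$, and $Q$ has dimension at least three.
\end{proof}

Apply the fact to $W=\{x:\ell(x)>r\}$, which contains $u$ and is contained in $F$. Then $\ell(z)>r$, while $\ell(z_T)\le r$ for $T\ne\emptyset$.

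Put $\rho'=p(8r)\le8r$. Draw a template $(z,\pi)$ as follows. Set $\pi(i_j)=j$ for $j=1,2,3$. Label every other coordinate independently by $1$, $2$, or $3$, each with probability $\rho'$, and by $0$ otherwise. Call the template \emph{good} if it has cost zero at $(0;x)$ for all $x\in\zo^3\setminus\{000\}$.

Let $x\neq000$ have support $T$. The point obtained at $(0;x)$ is $z_T$ with each coordinate outside $\{i_1,i_2,i_3\}$ flipped independently with probability $|T|\rho'\le24r$. Write $|T|\rho'=p(s)$, where $8r\le s\le48r$. The point is within total variation distance $72r$ of the walk from $z_T$ at time $s$. By~\eqref{eq:decay}, \eqref{eq:sub}, and~\eqref{eq:r}, it lies in $F$ with probability at most
\[
2^{-8}+8\cdot48\eta+72\eta<0.01.
\]
The template is therefore good with probability at least $0.93$. Let $\Cls$ be its distribution conditioned on being good.

Now let $\zeta\le\zeta_0$ and $\theta_1,\theta_2,\theta_3\le1/100$. Without the conditioning, each coordinate outside $\{i_1,i_2,i_3\}$ is flipped independently with probability
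\[
q=\rho'(\theta_1+\theta_2+\theta_3)+(1-3\rho')\zeta\le0.24r+r/2000\le p(r).
\]
So $q=p(s)$ for some $s\le r<\ell(z)$, and $f_s(z)>1/2$. The three remaining coordinates are flipped with probabilities within $0.01$ of $q$. Hence the expected cost is at least $0.47$. Templates that are not good contribute at most $0.07$, so $\Cls(\zeta;\theta_1,\theta_2,\theta_3)\ge0.4$. This proves item~3 and completes the proof of Lemma~\ref{lem:main}.\qed

\section{Perfect Completeness and Arbitrary Instances}\label{sec:all}
Put $h=\Delta/(ek)$. Start at an accepted input with $\Delta$ rejected neighbors and apply noise of rate $1/k$. One of those neighbors is reached with probability $\frac\Delta k(1-\frac1k)^{k-1}\ge h$. In particular, $\sigma\ge h$ for dense $P$.

\subsection{$\PSPACE$-hardness with Perfect Completeness}\label{sec:perfect}

\begin{theorem}\label{thm:perfect}
Let $c=\eps_0/10$. For every dense $P$, \Gap{1,\,1-g} is $\PSPACE$-hard on regular instances, where $g=\max\{ch,\ h-h^2/c\}$.
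\end{theorem}

\begin{proof}
Let $\varphi$ be a formula with $n$ variables from Corollary~\ref{cor:pcrp}. Put $j=\max\{1,\lfloor\eps_0/(9h)\rfloor\}$ and $w=1/(3j)$. Keep the variables of $\varphi$, and add a set $V_0$ of $n(kj-1)$ variables that equal $0$ at both endpoints. Let $a\in P$ have $\Delta$ rejected neighbors. Obtain $z,i_1,i_2,i_3$ from Fact~\ref{fact:corner} with $W=F$. The verifier performs one of two tests.
\begin{itemize}
\item With probability $1-w$, it reads $k$ distinct random variables of $V_0$ and adds $a$.
\item With probability $w$, it places the literals of a random clause in positions $i_1,i_2,i_3$, fills the other positions with distinct random variables of $V_0$, and adds $z$.
\end{itemize}
Every variable is read with probability $1/(jn)$, so the resulting instance is regular. As before, it has polynomial size.

While $V_0$ is all zero, the first test accepts, and the second accepts exactly when its clause is satisfied. This gives perfect completeness.

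For soundness, let $\zeta$ be the fraction of ones in $V_0$, and let $o(1)$ refer to $n\to\infty$. If $\zeta$ ever exceeds $1/k$, then at some time $\zeta=1/k-o(1)$, and the violated fraction is at least $(1-w)h-o(1)$. Otherwise, consider a time at which more than an $\eps_0$-fraction of the clauses are violated. For each such clause, the second test rejects whenever all variables it reads from $V_0$ are zero. This has probability at least $(1-1/k)^{k-3}-o(1)\ge1/3$. Thus every sequence violates at least a fraction
\[
\min\{(1-w)h,\ w\eps_0/3\}-o(1).
\]

If $h\le\eps_0/9$, then $3h/\eps_0\le w\le\min\{6h/\eps_0,\,1/3\}$. The minimum is then $(1-w)h\ge\max\{2h/3,\ h-6h^2/\eps_0\}>g$. If $h>\eps_0/9$, then $w=1/3$ and $g=ch$, while the minimum is at least $\eps_0h/9>g$.
\end{proof}

\subsection{Deterministic $(1-24\Delta/k)$-factor Approximation Algorithm}
Call $P$ \emph{contracting} if there is a function $\psi\colon\zo^k\to\{0,1,2,\dots\}$ that vanishes exactly on $P$ and satisfies
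\begin{equation}\label{eq:contract}
\frac1k\sum_{i=1}^k\psi(x\oplus e_i)\le\frac34\psi(x)+\frac\Delta k\qquad\text{for all }x.
\end{equation}
A thin predicate is contracting, with $\psi$ the indicator of $F$.

\begin{fact}[$*$]\label{fact:sym}
A symmetric predicate with $\Delta<k/10$ is contracting.
\end{fact}

\begin{theorem}\label{thm:local}
If $P$ is contracting, then $\sigma\le4\Delta/k$. Moreover, for every instance, a sequence of value at least $1-24\Delta/k$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Put $\lambda=4\Delta/k$. For the walk from $a\in P$, inequality~\eqref{eq:contract} gives $\frac{d}{dt}\mathbb E\,\psi(X_t)\le\frac k4(\lambda-\mathbb E\,\psi(X_t))$. Since $\psi(a)=0$, we get $f_t(a)\le\mathbb E\,\psi(X_t)\le\lambda$ for all $t$.

For an assignment $\alpha$, let $\Psi(\alpha)$ be the average of $\psi$ over the views of all $m$ constraints. It is at least the violated fraction. By~\eqref{eq:contract},
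\begin{equation}\label{eq:drift}
\sum_v\bigl(\Psi(\alpha\oplus e_v)-\Psi(\alpha)\bigr)\le\frac k4\bigl(\lambda-\Psi(\alpha)\bigr),
\end{equation}
where $v$ ranges over all variables.

We move two assignments $\alpha$ and $\beta$ toward each other, starting from $\as$ and $\at$. Fix an integer $J\ge0$ with $2^{-J}\max\psi\le3\lambda$. While $\alpha\ne\beta$, perform the following round.

\begin{framed}
\noindent Choose a variable $i$ on which $\alpha$ and $\beta$ differ. For $w=2^{-J},2^{-J+1},\dots,1$ in turn, consider
\[
U_w=\Psi(\alpha)+\Psi(\beta)+w\,\Psi(\alpha\oplus e_i).
\]
While $U_w>3\lambda$, find a variable whose flip in both $\alpha$ and $\beta$ decreases $U_w$, and flip it in both. After finishing with $w=1$, flip $i$ in $\alpha$ only.
\end{framed}

A decreasing flip exists whenever $U_w>3\lambda$. Indeed, by~\eqref{eq:drift}, the changes of $U_w$ over all variables sum to at most $\frac k4((2+w)\lambda-U_w)<0$.

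We claim that $\Psi(\alpha)+\Psi(\beta)\le3\lambda$ at the start of every round. This is true initially. If it holds at the start of a round, then $U_w\le6\lambda$ for the first $w$. Each descent ends with $U_w\le3\lambda$, so $U_w\le6\lambda$ again after $w$ is doubled. The last descent ends with $U_1\le3\lambda$, which gives the claim after $i$ is flipped. In particular, $\Psi(\alpha)$ and $\Psi(\beta)$ never exceed $6\lambda$.

Simultaneous flips preserve $\alpha\oplus\beta$, so each round reduces the Hamming distance by one. Each step of a descent decreases $U_w$ by at least $2^{-J}/m$, so the running time is polynomial. The trajectory of $\alpha$, followed by the reversed trajectory of $\beta$, is the required sequence.
\end{proof}

Theorem~\ref{thm:i-all} follows from Theorems~\ref{thm:perfect} and~\ref{thm:local} and Fact~\ref{fact:sym}. In the remaining case of a symmetric predicate with $\Delta\ge k/10$, the required upper bounds are trivial.

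\subsection{Consequences}\label{sec:cons}
Every dense predicate has $\Delta\ge1$, so its loss is $\Omega(1/k)$ by Theorem~\ref{thm:perfect}. For $\mathrm{OR}_k$, we have $h=1/(ek)$. Together with Theorem~\ref{thm:alg} and Example~\ref{ex:or}, this gives the loss $\frac1{ek}\pm O(k^{-2})$ on regular instances.

The predicate ``at least $t$ literals are true'' is symmetric and has $\Delta=t$. If $F$ is the Hamming code of length $k=2^d-1\ge7$, then $P$ is thin, $\Delta=1$, and $\mu=1/(k+1)$. The row of Table~\ref{tab} for random predicates follows from Theorem~\ref{thm:i-all} and the next fact.

\begin{fact}[$*$]\label{fact:rand}
Let $4\le L\le k/2$, and put each input in $F$ independently with probability $2^{-L}$. With probability tending to $1$ as $k\to\infty$, the predicate $P$ is dense and thin, $\mu=(1+o(1))2^{-L}$, and $k/(4L)\le\Delta\le3k/L$.
\end{fact}

\appendix

\section{$\NP$-membership at Density $3/4$}\label{app:2sat}

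\begin{proposition}
For $P=\mathrm{OR}_2$, every instance has an optimal sequence that flips each variable at most once. Hence all gap versions lie in $\NP$.
\end{proposition}

This is consistent with the $\PSPACE$-hardness for 2-SAT in~\cite{Ohs23}, where the endpoints need not be satisfying. The second half of the proof is the uncrossing argument of Bienstock and Seymour~\cite{BS91}.

\begin{proof}
Replace each assignment $\alpha$ of an optimal sequence by the bitwise majority of $\as$, $\at$, and $\alpha$. No new 2-clause is violated. So we may assume that only the set $D$ of variables on which the endpoints differ is flipped.

Identify an assignment with the set $S\subseteq D$ of flipped variables. Both endpoints are satisfying. Hence each clause is either never violated, or violated exactly when $x\in S$ and $y\notin S$ for two fixed variables $x,y$. The number $g(S)$ of violated clauses is thus a directed cut function, which is submodular.

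Let the optimal sequence have $T$ steps and violate at most $b$ clauses. Consider all sequences $\emptyset=S_0,\dots,S_T=D$ with $|S_t\setminus S_{t-1}|\le1$ and $g(S_t)\le b$. Choose one minimizing $\sum_tg(S_t)$ and, subject to that, $\sum_t|S_t|$.

Let $1<t<T$. We have $g(S_{t-1}\cup S_t)\ge g(S_t)$, since otherwise the union could replace $S_t$. By submodularity, $g(S_{t-1}\cap S_t)\le g(S_{t-1})$. The intersection can therefore replace $S_{t-1}$, and minimality forces $S_{t-1}\subseteq S_t$. This inclusion is trivial for $t=1$ and $t=T$, so the sequence is increasing.
\end{proof}

\section{Omitted Proofs}\label{app:omit}

\begin{proof}[Proof of Corollary~\ref{cor:pcrp}]
Start from Theorem~\ref{thm:pcrp}, where each clause has three distinct literals. Delete tautological clauses and unused variables, leaving $m$ clauses, and then triple every clause.

Suppose that $x$ occurred $B-d$ times before the tripling. Introduce new variables $y_1,y_2,y_3$ that are true at both endpoints. Add $d$ copies of $x\vee y_i\vee y_j$ for each pair $i<j$, and $3B-2d$ copies of $y_1\vee y_2\vee y_3$. After doing this for every $x$, all variables occur exactly $3B$ times.

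Keeping the new variables true preserves completeness. There are at most $3m$ original variables, and at most $4B$ clauses were added for each. So soundness holds with $\eps_0=\eps'/(1+4B)$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:sym}]
If weight $j$ is accepted and weight $j+1$ is rejected, then $k-j\le\Delta$, so $j>9k/10$. If weight $j$ is accepted and weight $j-1$ is rejected, then $j\le\Delta<k/10$. The accepted weights therefore form an interval $[j_0,j_1]$ with $j_0<k/10$ and $j_1>9k/10$.

Let $\psi(x)=2^{d-1}$ if $x$ is at distance $d\ge1$ from $P$, and let $\psi=0$ on $P$. For $x\in P$, the left side of~\eqref{eq:contract} is at most $\Delta/k$. For $x\in F$, fewer than $k/10$ flips move away from $P$ and double $\psi$, while every other flip at least halves it. The left side is then at most $0.7\,\psi(x)$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rand}]
The expected size of $F$ is at least $2^{k/2}$, so Chebyshev's inequality gives the estimate for $\mu$. A given input has at least $3k/L$ rejected neighbors with probability at most $2^k\cdot2^{-3k}$. By a union bound, with high probability no input does. Hence $P$ is thin and $\Delta\le3k/L$.

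Let $d=\lfloor k/(2L)\rfloor$, so that $k/(4L)\le d\le k/8$. Partition the cube into $2^{k-d}\ge2^{7k/8}$ subcubes of dimension $d$, and fix one point in each. That point is accepted and its $d$ neighbors in the subcube are rejected with probability at least $2^{-k/2-1}$. These events are independent, so with high probability one of them occurs.
\end{proof}

\begin{thebibliography}{GKMRW25}\small
\bibitem[ABI86]{ABI86} N. Alon, L. Babai, and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.
\bibitem[AH11]{AH11} P. Austrin and J. H{\aa}stad. Randomly supported independence and resistance. \emph{SIAM J. Comput.}, 2011.
\bibitem[AM09]{AM09} P. Austrin and E. Mossel. Approximation resistant predicates from pairwise independence. \emph{Comput. Complexity}, 2009.
\bibitem[BS91]{BS91} D. Bienstock and P. Seymour. Monotonicity in graph searching. \emph{J. Algorithms}, 1991.
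\bibitem[BT87]{BT87} B. Bollob\'as and A. Thomason. Threshold functions. \emph{Combinatorica}, 1987.
\bibitem[Fri99]{Fri99} E. Friedgut, with an appendix by J. Bourgain. Sharp thresholds of graph properties, and the $k$-SAT problem. \emph{J. Amer. Math. Soc.}, 1999.
\bibitem[GKMP09]{GKMP09} P. Gopalan, P. G. Kolaitis, E. Maneva, and C. H. Papadimitriou. The connectivity of Boolean satisfiability: Computational and structural dichotomies. \emph{SIAM J. Comput.}, 2009.
\bibitem[GKMRW25]{GKMRW25} V. Guruswami, Karthik C. S., P. Manurangsi, X. Ren, and K. Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
\bibitem[H{\aa}s01]{Has01} J. H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 2001.
\bibitem[HO24]{HO24} S. Hirahara and N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. \emph{STOC}, 2024.
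\bibitem[HO25a]{HO25a} S. Hirahara and N. Ohsaka. Asymptotically optimal inapproximability of E$k$-SAT reconfiguration. arXiv:2508.00276, 2025.
\bibitem[HO25b]{HO25b} S. Hirahara and N. Ohsaka. Asymptotically optimal inapproximability of Maxmin $k$-Cut reconfiguration. \emph{ICALP}, 2025.
\bibitem[HO26]{HO26} S. Hirahara and N. Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099, 2026.
\bibitem[IDH+11]{IDH11} T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, and Y. Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.}, 2011.
\bibitem[Kho02]{Kho02} S. Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.
\bibitem[KLLM19]{KLLM19} P. Keevash, N. Lifshitz, E. Long, and D. Minzer. Hypercontractivity for global functions and sharp thresholds. arXiv:1906.05568, 2019.
\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
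\bibitem[Ohs23]{Ohs23} N. Ohsaka. Gap preserving reductions between reconfiguration problems. \emph{STACS}, 2023. Full version: arXiv:2212.04207.
\bibitem[Ope26]{OAI26} OpenAI. The Unique Games Theorem. Preprint, \url{https://github.com/openai/math}, September 2026.
\bibitem[PY91]{PY91} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 1991.
\bibitem[Rag08]{Rag08} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.
\end{thebibliography}

\end{document}
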